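\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sP}{\mathsf{p}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\cU}{\mathcal{U}}

\title[The Local Identification Problem]{Microlocal Methods for the Local Identification Problem for the Attenuated X-ray Transform}
\author{Claude}
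\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of both the source and the attenuation from the attenuated X-ray transform in three dimensions. We prove that every smooth pair whose source is nonzero on the boundary is determined near the boundary, provided the umbilic points of the boundary lie on countably many curves. For a strictly convex Euclidean domain with analytic boundary, this conclusion holds exactly when the domain is not a ball. No genericity, smallness or closeness of the coefficients is assumed. The operators arising from the artificial boundary method are not elliptic, and the proof relies on their subprincipal terms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the identification problem for the attenuated X-ray transform, which asks for both a source and the attenuation of the surrounding medium given only the emitted radiation. Our aim is to bring the artificial boundary method of Uhlmann and Vasy \cite{UV} to this problem. The operators produced by that method fail to be elliptic here. Zou \cite{Zou} met a failure of the same kind in transversely isotropic elasticity and showed how to overcome it. With an exact Gaussian localizer the lower order terms of the symbol can be computed, and an imaginary subprincipal term restores invertibility where the real principal symbol vanishes. We use this idea to prove local uniqueness for arbitrary smooth coefficients, under a condition on the shape of the boundary.

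Let $(M,g)$ be a compact connected non-trapping Riemannian $3$-manifold whose boundary is strictly convex, meaning that its second fundamental form is positive definite. A \emph{pair} $(a,f)$ consists of two real functions in $C^\infty(M)$, the attenuation and the source. The intensity $u$ is the function on the unit sphere bundle $SM$ solving
\begin{equation}\label{transport}
Xu+au=f,\qquad u=0\text{ on incoming vectors at }\partial M,
\end{equation}
where $X$ generates the geodesic flow. It is smooth over the interior $M^\circ$. The \emph{data} of the pair are the outgoing values of $u$, that is,
\[
I_af(\gamma)=\int_0^L\exp\Big(-\int_t^La(\gamma(s))\,ds\Big)f(\gamma(t))\,dt
\]
for oriented unit speed geodesics $\gamma:[0,L]\to M$ with endpoints on $\partial M$. This is the model of single photon emission tomography. Do the data determine both $a$ and $f$?

If $a$ is known, $f$ can be recovered; see \cite{Nov} for the plane and \cite{UV,PSUZ} for convex geometries in higher dimensions. Much less is known otherwise. Natterer \cite{Nat} considered point sources. Hertle \cite{Her} and Solmon \cite{Sol} considered an unknown constant attenuation, for which radial sources are the obstruction. Piecewise constant attenuations are treated in \cite{HR,HHHJR}, and additional scattering data in \cite{CMOR}. The work closest to ours is that of Stefanov \cite{Ste}, in the plane. He showed that the problem is governed by the Hamiltonian $u(z,v)-u(z,-v)$. He proved uniqueness and stability near generic pairs, for small perturbations supported in a set that is non-trapping for this Hamiltonian, and he gave radial counterexamples.

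Our main result applies to every pair whose source does not vanish at the point in question. Recall that a boundary point is \emph{umbilic} if its two principal curvatures are equal.

\begin{theorem}[Local recovery of source and attenuation]\label{local}
Let $q\in\partial M$, and let $(a,f)$ be a pair with $f(q)\neq0$. Assume that the umbilic points of $\partial M$ near $q$ are contained in a countable union of smooth embedded curves. Let $(\tilde a,\tilde f)$ be any pair having the same data as $(a,f)$ on the geodesics contained in some neighborhood of $q$. Then $(\tilde a,\tilde f)=(a,f)$ in a neighborhood of $q$ in $M$.
\end{theorem}

In particular this applies at every non-umbilic point. The hypothesis on the boundary cannot be omitted, and for analytic domains we obtain a characterization.

\begin{cor}\label{ball}
Let $\Omega\subset\R^3$ be a bounded strictly convex domain with real-analytic boundary. The following are equivalent.
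\begin{enumerate}
\item Any two smooth pairs with the same data, whose sources do not vanish on $\partial\Omega$, coincide near $\partial\Omega$.
\item $\Omega$ is not a ball.
\end{enumerate}
\end{cor}

When $M$ carries a strictly convex function, that is, one with positive definite Hessian, we can continue into the interior.

\begin{theorem}[Global recovery]\label{global}
Assume that the umbilic points of $\partial M$ lie on countably many smooth embedded curves, and that $f-au$ has no zeros on $SM$. Let $\phi$ be a strictly convex function on $M$. If a different pair has the same data as $(a,f)$, then the support $K$ of the difference lies in $M^\circ$. Moreover, at each maximum point $p$ of $\phi|_K$ we have $d\phi(p)\ne0$, and $u(p,\cdot)$ is constant on the unit circle of $\ker d\phi(p)$.
\end{theorem}

Thus $(a,f)$ is determined everywhere as soon as $u$ is nonconstant on each circle tangent to a level set of one strictly convex function. The condition on $f-au$ holds, for instance, if $a\ge0$ and $L_{\max}\max a\,\max f<\min f$, where $f>0$ and $L_{\max}$ is the greatest length of a geodesic.

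\begin{cor}\label{homog}
Let $\Omega\subset\R^3$ be a bounded strictly convex domain with real-analytic boundary which is not a ball, and let $a_0$ and $f_0\ne0$ be constants. There is $\epsilon>0$ such that every pair with $\sup|a-a_0|+\sup|f-f_0|<\epsilon$ is determined on $\overline\Omega$, among all smooth pairs, by its data.
\end{cor}

We do not prove global uniqueness for arbitrary pairs. Nor do we treat nonradial pairs in a ball, stability, or the two-dimensional problem.

The strategy is as follows. Put $F=(F_1,F_2)=(\tilde f-f,\tilde a-a)$ and $K=\supp F$. Subtracting the two transport equations gives $(X+\tilde a)(\tilde u-u)=F_1-uF_2$. Hence, as in \cite{Ste}, the data agree on $\gamma$ exactly when
\begin{equation}\label{pseudo}
\int_0^L\exp\Big(\int_0^t\tilde a(\gamma(s))\,ds\Big)\big(F_1(\gamma)-u(\gamma,\dot\gamma)F_2(\gamma)\big)\,dt=0 .
\end{equation}
We localize \eqref{pseudo} to geodesics almost tangent to the level sets of a convex function $x$, and conjugate by $e^{x/h^2}$. This is Vasy's semiclassical form \cite{Vasy} of the artificial boundary method. After $F_1$ is eliminated, the symbol of the normal operator acting on $F_2$ is a variance of $u$. If $u$ is nonconstant on the tangent circle, this symbol is positive except on a circle $\Sigma$ at fiber infinity. There it is a multiple of the square of Stefanov's Hamiltonian, which is odd and so always has zeros.

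Following \cite{Zou}, we look at the subprincipal terms on $\Sigma$. One of our operators has a real principal symbol and an imaginary subprincipal symbol proportional to the angular derivative of $u$. Unlike the corresponding term in \cite{Zou}, this one also has zeros, so we do not construct a parametrix. Instead we propagate control along $\Sigma$, using defect measures \cite{Ger} in an argument by contradiction as in \cite{Burq}. The exact Gaussian is essential for this step, since it makes the propagating symbol real to sufficient accuracy.

The weight $u$ is singular at $\partial M$. We therefore rescale parabolically near the boundary, apply the estimate at every scale, and sum with a singular weight, in the spirit of unique continuation from infinity \cite{Maz}. In the rescaled limit, $u$ is a multiple of the length of a chord of a paraboloid. At a non-umbilic point the Hamiltonian then vanishes on all of $\Sigma$, while $u$ is nonconstant, and it is the subprincipal term that gives uniqueness.

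In Section \ref{geo} we describe the families of curves and the rescaling. In Section \ref{symb} we compute the symbols of the localized operators, and in Section \ref{est} we prove the main estimate. The local results are proved in Section \ref{locsec} and the global ones in Section \ref{globsec}.

\section{Geometry of the curves and of the rescaling}\label{geo}

\subsection{Systems of curves and weights}
Write points of $\R^3$ as $z=(x,y)\in\R\times\R^2$. Fix a closed ball $V$ centered at $0$ and numbers $\delta,T>0$.

\begin{definition}\label{system}
A \emph{system} consists of smooth maps $\gamma=(\gamma_x,\gamma_y)$ into $\R^3$ and $w$ into $\R^2$, defined for $(z,\lambda,\omega,t)\in V\times[-\delta,\delta]\times\Sph^1\times[-T,T]$, normalized by
\[
\gamma|_{t=0}=z,\quad\partial_t\gamma|_{t=0}=(\lambda,\omega),\quad w|_{t=\lambda=0}=(1,-u_0(z,\omega)),\quad w=0\text{ for }|t|\ge\tfrac34T,
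\]
and having the following two properties.
\begin{enumerate}
\item[(A)] We have $\gamma=(x+s\mu,\,y+s\sigma)$, where $(t,\lambda,\omega)\mapsto(s,\mu,\sigma)\in\R\times\R\times\Sph^1$ is an embedding depending smoothly on $z$, and $s/t>0$.
\item[(B)] The function $\alpha(z,\omega)=\frac12\partial_t^2\gamma_x|_{t=\lambda=0}$ is positive, and for some $c>0$
\[
\Theta:=\frac{\lambda^2}{2\alpha}+\gamma_x-x\ge c(\lambda^2+t^2).
\]
\end{enumerate}
A \emph{solution} is a function $F\in C_c^\infty(\R^3;\R^2)$ with $\int w\cdot F(\gamma)\,dt=0$ for all $(z,\lambda,\omega)$.
\end{definition}

Near $t=\lambda=0$ we have $s=t+O(t^2)$, $\mu=\lambda+\alpha t+O(t^2+\lambda^2)$ and $\sigma=\omega+O(t)$. So the change of variables in (A) has Jacobian $1$ at $t=\lambda=0$, and with $\alpha=\alpha(z,\sigma)$,
\begin{equation}\label{taylor}
\lambda=\mu-\alpha s+O(s^2+\mu^2),\qquad\Theta=\frac{\mu^2}{2\alpha}+\frac{\alpha s^2}2+O(|s|^3+|\mu|^3).
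\end{equation}
It follows that if $\alpha(0,\cdot)>0$, then (A) and (B) hold once $V,\delta,T$ are small. Both properties persist under small perturbations of $\gamma$ that respect the normalization.

\begin{definition}
Put $W(z,\omega)=u_0(z,\omega)-u_0(z,-\omega)$. The system is \emph{nondegenerate} if
\begin{enumerate}
\item[(N1)] $u_0(0,\cdot)$ is not constant on $\Sph^1$, and
\item[(N2)] $\omega\cdot\partial_yW(0,\omega)\neq0$ whenever $W(0,\omega)=0$.
\end{enumerate}
\end{definition}

\subsection{Interior points}
We call $p\in K\cap M^\circ$ \emph{exposed, with circle $S$,} if the following hold. There is a smooth function $\phi$ near $p$ with $d\phi(p)\ne0$ and $\phi\le\phi(p)$ on $K$ near $p$. The set $S$ is the unit circle of $\ker d\phi(p)$, and $\nabla^2\phi>0$ on $S$. The maximal geodesics with initial velocity in $S$ meet $K$ only at time $0$, and the data of the two pairs agree on all geodesics close to these.

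\begin{lemma}\label{intsys}
Let $p$ be exposed with circle $S$. Suppose that $u(p,\cdot)$ is nonconstant on $S$ and that $f-au$ has no zeros on $S$. Then there is a chart $(x,y)$ centered at $p$ in which $x<0$ on $K\setminus\{p\}$, and a nondegenerate system having $\psi F$ as a solution. Here $\psi$ is a cutoff supported in the chart and equal to $1$ near $p$.
\end{lemma}

\begin{proof}
Take normal coordinates $(x_0,y)$ at $p$ with $d\phi(p)$ a positive multiple of $dx_0$. Then $x_0\le-c|y|^2$ on $K$ near $p$, for some $c>0$. Put $x=x_0+\beta|y|^2$ with $0<\beta<c$. Then $x<0$ on $K\setminus\{p\}$ near $p$.

Let $\gamma$ be the geodesic through $z$ with velocity $(\lambda,\omega)$ in the coordinates $(x,y)$. Since $\alpha(0,\cdot)=\beta$, properties (A) and (B) hold for small $V,\delta,T$, and we may assume $\psi=1$ on all the curves. Let $\chi_T(t)$ be a cutoff equal to $1$ for $|t|\le T/2$ and to $0$ for $|t|\ge3T/4$, and set
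\[
w=\chi_T(t)\exp\Big(|\dot\gamma|\int_0^t\tilde a(\gamma)\,dt'\Big)\big(1,-u(\gamma,\dot\gamma/|\dot\gamma|)\big).
\]
By compactness, after shrinking $V$ and $\delta$, the maximal extensions of these geodesics meet $K$ only for $|t|<T/2$. So \eqref{pseudo} says that $\psi F$ is a solution.

Condition (N1) is assumed. The Christoffel symbols of the normal coordinates vanish at $p$, so by \eqref{transport}
\[
\omega\cdot\partial_yW(0,\omega)=Xu(p,\omega)+Xu(p,-\omega)+O(\beta)=2f(p)-a(p)\big(u(p,\omega)+u(p,-\omega)\big)+O(\beta).
\]
Where $W(0,\omega)=0$, this equals $2(f-au)+O(\beta)$. Hence (N2) holds if $\beta$ is chosen small.
\end{proof}

\subsection{Rescaling at the boundary}
Extend $M$, $g$, $a$, $f$ and $\tilde a$ smoothly a little past $\partial M$. Near $q\in\partial M$ use boundary normal coordinates $(\rho,y)$, where $\rho$ is the distance to the boundary, $y(q)=0$, and the $\partial_{y_j}$ are orthonormal at $q$. Write $\kappa(v)=-\nabla^2\rho(v,v)$. At $q$ this restricts to the second fundamental form $\kappa(\omega)$, $\omega\in\Sph^1$. Fix $\beta$ with $0<2\beta<\min_{\Sph^1}\kappa$. Given $r_0>0$ and $y_0,b\in\R^2$, define coordinates $Z=(x,Y)$ by
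\begin{equation}\label{rescale}
\rho=r_0^2R,\qquad y=y_0+r_0Y,\qquad x=1-R+b\cdot Y-\beta|Y|^2 .
\end{equation}
Let $\gamma$ be the geodesic through $Z$ with velocity $(\lambda,\omega)$ in these coordinates. With $v=(r_0\dot R,\dot Y)$, the geodesic equations read
\[
\ddot R=-\kappa(v),\qquad\ddot Y=-r_0\Gamma^y(v,v),
\]
where $\Gamma^y$ denotes the tangential Christoffel symbols. These equations are smooth in $(r_0,y_0,b)$ down to $r_0=0$. At $r_0=0$, $y_0=0$, their solutions are the parabolas
\begin{equation}\label{parab}
\gamma=\big(x+\lambda t+(\tfrac12\kappa(\omega)-\beta)t^2,\ Y+t\omega\big),
\end{equation}
which satisfy (A) and (B) for every $T$.

Fix $b_0\in\R^2$ and take $V$ and $\delta$ small. For $(r_0,y_0,b)$ near $(0,0,b_0)$, each curve crosses $R=0$ transversally at two times $-\ell_-<0<\ell_+$, which depend smoothly on all parameters. Choose $T$ with $\ell_\pm<T/2$. Between these times the curve is a maximal geodesic of $M$, and for the remaining $|t|\le T$ it lies in $R<0$. Its speed is $r_0|v|$, and along it $u=r_0\hat u$, where
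\[
\hat u(t)=|v|\int_{-\ell_-}^t\exp\Big(-r_0|v|\int_{t'}^ta(\gamma)\,dt''\Big)f(\gamma(t'))\,dt'.
\]
This formula defines $\hat u$ for all $|t|\le T$, smoothly down to $r_0=0$. We obtain a smooth family of systems $\mathcal S(r_0,y_0,b)$ by setting
\[
w=\chi_T(t)\exp\Big(r_0|v|\int_0^t\tilde a(\gamma)\,dt'\Big)(1,-\hat u).
\]
If the data agree near $q$, then for small $r_0>0$ and $y_0$, equation \eqref{pseudo} becomes
\begin{equation}\label{scaled}
\int_{-\ell_-}^{\ell_+}w\cdot F^\sharp(\gamma)\,dt=0,\qquad F^\sharp=(F_1,r_0F_2).
\end{equation}

\begin{lemma}\label{model}
Suppose $f(q)\ne0$. If $b_0\neq0$, or if $q$ is not umbilic, then $\mathcal S(0,0,b_0)$ is nondegenerate.
\end{lemma}

\begin{proof}
In this system $u_0=f(q)\ell_-$. For $\lambda=0$ we have $\dot R(0)=\lambda_R:=(b_0-2\beta Y)\cdot\omega$, and $\ddot R=-\kappa(\omega)$. Hence
\[
u_0=f(q)\frac{\sqrt{\lambda_R^2+2\kappa(\omega)R}-\lambda_R}{\kappa(\omega)},\qquad W=-\frac{2f(q)\lambda_R}{\kappa(\omega)}.
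\]
Thus $\omega\cdot\partial_YW=4\beta f(q)/\kappa(\omega)\ne0$, which gives (N2). If $b_0\ne0$, then $W(0,\cdot)\not\equiv0$, which gives (N1). If $b_0=0$, then $u_0(0,\omega)=f(q)\sqrt{2/\kappa(\omega)}$, which is nonconstant when $q$ is not umbilic.
\end{proof}

\begin{lemma}\label{flat}
If $f(q)\ne0$ and the data agree near $q$, then $F$ vanishes to infinite order on $\partial M$ near $q$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\partial M$ be a small neighborhood of $q$. Let $k_j\le\infty$ be the least order of a normal derivative of $F_j$ which is not identically zero on $\mathcal O$. When $k_j$ is finite, write $F_j=\rho^{k_j}F_j^0$. Perform the rescaling at any $q'\in\mathcal O$, with $y_0=b=0$, and use \eqref{scaled} for one curve. As $r_0\to0$, the two components contribute
\[
r_0^{2k_1}\big(c_1F_1^0(q')+O(r_0)\big)\quad\text{and}\quad-r_0^{2k_2+1}\big(c_2f(q')F_2^0(q')+O(r_0)\big),
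\]
where $c_1=\int R^{k_1}dt$ and $c_2=\int(t+\ell_-)R^{k_2}dt$ are positive. A component with $k_j=\infty$ contributes $O(r_0^\infty)$. The two exponents have different parities. So if the smaller one is finite, the corresponding $F_j^0$ vanishes at every $q'\in\mathcal O$, contrary to the definition of $k_j$.
\end{proof}

In this situation we extend $F$ by zero to $\rho<0$. Then \eqref{scaled} says that $F^\sharp$, multiplied by a fixed cutoff in $Z$ equal to $1$ near the curves, is a solution of $\mathcal S(r_0,y_0,b)$.

\begin{lemma}\label{chords}
Let $v$ be a unit vector at a point $z$ of depth $\rho$, and put $\lambda=d\rho(v)$. If $\rho+\lambda^2$ is small, then the maximal geodesic through $(z,v)$ has length $O(\sqrt\rho+|\lambda|)$, and
\[
u(z,v)=O(\sqrt\rho+|\lambda|),\qquad u(z,v)-u(z,-v)=-\frac{2f(z)\lambda}{\kappa(v)}+O(\rho+\lambda^2).
\]
\end{lemma}

\begin{proof}
The depth along the geodesic is $\rho+\lambda t-\frac12\kappa(v)t^2+O(t^3)$. Its zeros $t_+$ and $-t_-$ are therefore $O(\sqrt\rho+|\lambda|)$. Subtracting the equations for the two zeros and dividing by $t_++t_-$ gives $t_+-t_-=2\lambda/\kappa(v)+O(\rho+\lambda^2)$. Finally, $u(z,\pm v)=f(z)t_\mp+O(t_\mp^2)$.
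\end{proof}

\section{Symbols of the localized operators}\label{symb}

\subsection{The operator class}
Write $\zeta=(\xi,\eta)$ for the variables dual to $(x,y)$. Let $S^k$ denote the families of symbols with $|\partial_z^I\partial_\zeta^J\sa|\le C_{IJ}\jb\zeta^{k-|J|}$ uniformly in $h\in(0,1]$. Let $\Psi^k$ consist of the operators
\[
\Op(\sa)=\sa(z,h^2D_x,hD_y),\qquad\sa\in S^k.
\]
This is the calculus of \cite[Section 2]{Vasy}, whose parameter is our $h^2$. The substitution $x=h\tilde x$ turns $\Op(\sa)$ into the ordinary semiclassical quantization of $\sa(h\tilde x,y,\zeta)\in S^k$, so the standard results of \cite{Zw} apply. For $\sa\in S^k$ and $\sa'\in S^{k'}$,
\begin{gather*}
\Op(\sa)\Op(\sa')-\Op(\sa\sa')\in h\Psi^{k+k'-1},\qquad\Op(\sa)^*-\Op(\bar\sa)\in h\Psi^{k-1},\\
\tfrac ih[\Op(\sa),\Op(\sa')]-\Op(\{\sa,\sa'\})\in h\Psi^{k+k'-1},
\end{gather*}
where $\{\sa,\sa'\}=\partial_\eta\sa\cdot\partial_y\sa'-\partial_y\sa\cdot\partial_\eta\sa'$ involves only the tangential variables. We also use boundedness on the Sobolev spaces $H^k_h$ defined by $\Op(\jb\zeta^k)$, pseudolocality, local elliptic parametrices, and the sharp G\aa rding inequality.

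Let $\overline{\R^3}$ be the radial compactification of the $\zeta$ space, and call its boundary \emph{fiber infinity}. Put
\[
S^k_{cl}=\jb\zeta^kC_c^\infty\big([0,1]_h\times\R^3_z\times\overline{\R^3}\big)\subset S^k .
\]

\begin{lemma}\label{osc}
Let $B(s,\mu,\sigma)$ be smooth on $\R^2\times\Sph^1$ and Schwartz in $(s,\mu)$, and put
\[
\sa(\zeta)=\int e^{is(\xi\mu+\eta\cdot\sigma)}B\,ds\,d\mu\,d\sigma .
\]
Then $\jb\zeta\sa\in C^\infty(\overline{\R^3})$, with continuous dependence on $B$. If $B$ is real, then $\jb\zeta\sa$ is real at fiber infinity.
\end{lemma}

\begin{proof}
Substitute $e=(\mu,\sigma)/\jb\mu\in\Sph^2$ and $s'=s\jb\mu$. The amplitude becomes $\tilde B(s',e)=\jb\mu^2B$, which is Schwartz in $s'$ and smooth on $\R\times\Sph^2$, being flat at the poles. Thus
\[
\sa=\int_{\Sph^2}\hat B(\zeta\cdot e,e)\,de,\qquad\hat B(c,e)=\int e^{ics'}\tilde B(s',e)\,ds'.
\]
Let $\hat\zeta=\zeta/|\zeta|$ and insert a cutoff to $|\hat\zeta\cdot e|<1/2$. For $|\zeta|\ge1$, the discarded part decays rapidly with all derivatives. In the remaining part write $e=c\hat\zeta+\sqrt{1-c^2}\,e'$ with $e'\perp\hat\zeta$, and put $c=c'/|\zeta|$. This exhibits $|\zeta|\sa$ as an integral over $(c',e')$ which is smooth in $(|\zeta|^{-1},\hat\zeta)$ down to $|\zeta|^{-1}=0$. Its boundary value is $2\pi\int_{e'\perp\hat\zeta}\tilde B(0,e')\,de'$.
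\end{proof}

\subsection{The localized operators}
Fix a system, and fix cutoffs $\chi_0(z)$ and $\chi(\lambda)$ equal to $1$ near $0$ and supported in the interiors of $V$ and $[-\delta,\delta]$. For real $m\in C^\infty(\Sph^1)$ and $j\in\{0,1\}$, define
\[
N_{m,j}G(z)=h^{-2}\chi_0(z)\int m(\omega)\,(\lambda/h)^j\chi(\lambda)\,e^{-\Theta/h^2}\,w\cdot G(\gamma)\,dt\,d\lambda\,d\omega .
\]
If $G=e^{x/h^2}F$, then $e^{-\Theta/h^2}G(\gamma)=e^{x/h^2}e^{-\lambda^2/(2\alpha h^2)}F(\gamma)$. The Gaussian localizer here does not depend on $t$. Hence
\begin{equation}\label{kill}
N_{m,j}(e^{x/h^2}F)=0\quad\text{for every solution }F.
\end{equation}

\begin{lemma}\label{symbol}
We have $N_{m,j}G=\Op(\sa^1_{m,j})G_1-\Op(\sa^2_{m,j})G_2$ with $\sa^l_{m,j}\in S^{-1}_{cl}$. These symbols depend continuously on the system, and $\jb\zeta\sa^l_{m,j}$ is real at fiber infinity for every $h$. At $h=0$, on the set where $\chi_0=1$,
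\begin{equation}\label{gauss}
\sa^l_{m,j}=\frac{2\pi}{\jb\xi}\int_{\Sph^1}m(\omega)\Big(-\frac{(\xi+i)\,\eta\cdot\omega}{\jb\xi^2}\Big)^ju_0(z,\omega)^{l-1}\exp\Big(-\frac{(\eta\cdot\omega)^2}{2\alpha\jb\xi^2}\Big)d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Change variables to $(s,\mu,\sigma)$ by (A), and then replace $(s,\mu)$ by $(hs,h\mu)$. This gives
\[
N_{m,j}G(z)=\int B(h,z,s,\mu,\sigma)\cdot G(x+h^2s\mu,\,y+hs\sigma)\,ds\,d\mu\,d\sigma .
\]
Here $B$ is the product of $(\lambda/h)^je^{-\Theta/h^2}$ and a smooth compactly supported real amplitude, all evaluated at $(z,hs,h\mu,\sigma)$. By \eqref{taylor} and Taylor's formula, $\lambda/h$ and $\Theta/h^2$ are smooth in $h\in[0,1]$, and their derivatives grow at most polynomially in $(s,\mu)$. By (B), $\Theta/h^2\ge c(s^2+\mu^2)$ on the support of the amplitude. So $B$ is a smooth function of $(h,z,\sigma)$ with values in the Schwartz functions of $(s,\mu)$, and it depends continuously on the system. The symbol of the operator is the integral in Lemma \ref{osc}, which proves the first assertions.

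At $h=0$, \eqref{taylor} gives
\[
B=m(\sigma)(\mu-\alpha s)^je^{-\mu^2/(2\alpha)-\alpha s^2/2}(1,-u_0(z,\sigma)).
\]
Put $c=\eta\cdot\sigma$ and $c'=\xi\mu+c$. Integration in $s$ gives
\[
\int e^{isc'}(\mu-\alpha s)^je^{-\alpha s^2/2}\,ds=\sqrt{2\pi/\alpha}\,(\mu-ic')^je^{-c'^2/(2\alpha)}.
\]
Since $\mu^2+c'^2=\jb\xi^2(\mu+\xi c/\jb\xi^2)^2+c^2/\jb\xi^2$, integration in $\mu$ now gives \eqref{gauss}.
\end{proof}

\subsection{Symbol computation}
Abbreviate $\sa^l=\sa^l_{1,0}$. At $h=0$, formula \eqref{gauss} gives
\[
\sa^1\ge c\jb\xi^{-1}\jb{\eta/\jb\xi}^{-1}=c\jb\zeta^{-1}.
\]
So $\sa^1$ is elliptic near $z=0$ for small $h$. There we define the symbols of order zero
\begin{equation}\label{reduced}
\sP_{m,j}=\frac{\sa^2_{m,j}}{\sa^1}-\frac{\sa^1_{m,j}}{\sa^1}\,\frac{\sa^2}{\sa^1},
\end{equation}
which arise when $G_1$ is eliminated. Let $\mathbb E$ and $\Cov$ denote mean and covariance with respect to the probability measure on $\Sph^1$ proportional to $\exp(-(\eta\cdot\omega)^2/(2\alpha\jb\xi^2))\,d\omega$. At $h=0$,
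\begin{equation}\label{cov}
\sP_{m,0}=\Cov(m,u_0),\qquad\sP_{m,1}=-\frac{\xi+i}{\jb\xi^2}\Cov(m\,\eta\cdot\omega,u_0).
\end{equation}
Let $\Sigma$ be the circle at fiber infinity in the directions with $\xi=0$. We parametrize it by the angle $\vartheta$ of $\eta$, and write $\omega_\vartheta=(-\sin\vartheta,\cos\vartheta)$ for a unit vector orthogonal to $\eta$.

\begin{lemma}\label{props}
Near $z=0$ and for small $h$, we have $\im\sP_{m,1}\in S_{cl}^{-1}$ and $\im\sP_{m,0}\in hS_{cl}^{-1}$. At $h=0$ the following hold.
\begin{enumerate}
\item If $m=u_0(0,\cdot)$ is nonconstant, then $\sP_{m,0}>0$ on $\{0\}\times(\overline{\R^3}\setminus\Sigma)$.
\item At the point $\vartheta$ of $\Sigma$,
\[
\sP_{m,0}=\pi_+\pi_-\big(m(\omega_\vartheta)-m(-\omega_\vartheta)\big)W(z,\omega_\vartheta),
\]
where $\pi_\pm>0$ are smooth functions of $(z,\vartheta)$.
\item Suppose that $W(0,\omega_\vartheta)=0$, that the derivative of $u_0(0,\cdot)$ at $\omega_\vartheta$ is nonzero, and that $m=1$ near $\omega_\vartheta$ and $m=0$ near $-\omega_\vartheta$. Then $\jb\zeta\im\sP_{m,1}\neq0$ at $z=0$ and the point $\vartheta$ of $\Sigma$.
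\end{enumerate}
\end{lemma}

\begin{proof}
Both symbols are smooth on the compactified space and real at fiber infinity. By \eqref{cov}, $\sP_{m,0}$ is also real at $h=0$. This proves the first statement. By smoothness, values at fiber infinity may be computed as limits along rays.

Along a ray tending to a point outside $\Sigma$, the quantity $(\eta\cdot\omega)^2/\jb\xi^2$ has a finite limit. So at every point of $\overline{\R^3}\setminus\Sigma$, the symbol in (1) is the variance of $u_0(0,\cdot)$ for a measure with positive density. This proves (1).

Now take $\xi=0$ and $\eta=t(\cos\vartheta,\sin\vartheta)$ with $t\to\infty$. By Laplace's method the probability measure tends to $\pi_+\delta_{\omega_\vartheta}+\pi_-\delta_{-\omega_\vartheta}$, with $\pi_\pm$ proportional to $\alpha(z,\pm\omega_\vartheta)^{1/2}$. This proves (2).

For (3), let $c=\eta\cdot\omega/t$. It is a coordinate near $\omega_\vartheta$, which is its only zero on $\supp m$. By \eqref{cov},
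\[
t\im\sP_{m,1}=-t^2\,\mathbb E\big[mc\,(u_0-\mathbb Eu_0)\big].
\]
Laplace's method gives
\[
\mathbb E[mc]=O(t^{-2}),\qquad t^2\,\mathbb E[mc^2]\to\pi_+\alpha(0,\omega_\vartheta),\qquad\mathbb E[|mc^2\cdot c|]=O(t^{-3}).
\]
Also $\mathbb Eu_0\to u_0(0,\omega_\vartheta)$, because $W(0,\omega_\vartheta)=0$. Expanding $u_0$ to first order in $c$, we find that $t\im\sP_{m,1}$ tends to $-\pi_+\alpha\,\partial_cu_0(0,\omega_\vartheta)$, which is nonzero.
\end{proof}

\section{The estimate at the degenerate set}\label{est}

The main estimate says that weighted solutions of a nondegenerate system cannot concentrate at the origin.

\begin{theorem}\label{main}
Let $\mathcal S$ be a nondegenerate system. There are $r_*,h_*,C>0$ and a $C^\infty$ neighborhood of $\mathcal S$ such that every solution $F$ of every system in this neighborhood satisfies
\begin{equation}\label{carleman}
\|e^{x/h^2}F\|_{L^2(\R^3)}\le C\,\|e^{x/h^2}F\|_{L^2(\{|z|\ge r_*\})},\qquad0<h\le h_* .
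\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Then there are systems $\mathcal S_n\to\mathcal S$, numbers $h_n\to0$, and solutions $F_n$ of $\mathcal S_n$, such that $G=e^{x/h_n^2}F_n$ satisfies
\begin{equation}\label{conc}
\|G\|_{L^2}=1,\qquad\|G\|_{L^2(\{|z|\ge1/n\})}\le1/n.
\end{equation}
We suppress the index $n$. Operators are those of $\mathcal S_n$ at $h=h_n$. Their symbols converge to those of $\mathcal S$ at $h=0$, and all remainder bounds are uniform in $n$.

\emph{Step 1: elimination of $G_1$.} Let $\chi_1(z)$ and $\chi_2(z)$ be cutoffs equal to $1$ near $0$, with $\chi_0=1$ near $\supp\chi_1$ and $\chi_1=1$ near $\supp\chi_2$. There is a parametrix $E\in\Op(\chi_1/\sa^1)+h\Psi^0$ with $E\Op(\sa^1)-\chi_1\in h^\infty\Psi^{-\infty}$. By \eqref{kill},
\[
\chi_1G_1=E\Op(\sa^2)G_2+O(h^\infty),
\]
where the error, here and below, is measured in every $H_h^k$. Together with \eqref{conc}, this shows that $\|G_2\|_{L^2}$ is bounded away from zero. Put
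\[
P_{m,j}=\chi_2E\big(\Op(\sa^2_{m,j})-\Op(\sa^1_{m,j})E\Op(\sa^2)\big).
\]
By \eqref{kill}, pseudolocality and \eqref{reduced},
\begin{equation}\label{Peq}
P_{m,j}G_2=O(h^\infty),\qquad P_{m,j}\in\Op(\chi_2\sP_{m,j})+h\Psi^{-1}.
\end{equation}

\emph{Step 2: the defect measure.} After passing to a subsequence, $\langle\Op(\sq)G_2,G_2\rangle$ converges for every $\sq\in C_c^\infty(\R^3\times\overline{\R^3})$. By the sharp G\aa rding inequality the limit is $\int\sq\,d\nu$ for a nonnegative measure $\nu$. By \eqref{conc} and Step 1, $\nu$ is nonzero and supported in $\{z=0\}$.

Equation \eqref{Peq} gives $\sP_{m,0}\,\nu=0$. Take $m=u_0(0,\cdot)$. By (N1) and parts (1) and (2) of Lemma \ref{props}, the support of $\nu$ is a nonempty closed subset $\mathcal Z$ of $\{0\}\times\Sigma$, and
\begin{equation}\label{Wzero}
W(0,\omega_\vartheta)=0\quad\text{for }\vartheta\in\mathcal Z.
\end{equation}

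\emph{Step 3: the subprincipal term.} Let $P=P_{m,1}$ and $Q=\Op(\jb\zeta\sq)$ with $\sq$ real. Since $\im\sP_{m,1}$ has order $-1$,
\[
\tfrac1{2i}(Q^*P-P^*Q)\in\Op(\chi_2\sq\jb\zeta\im\sP_{m,1})+h\Psi^0 .
\]
On the other hand, $\im\langle PG_2,QG_2\rangle\to0$ by \eqref{Peq}. Hence $\jb\zeta\im\sP_{m,1}$ vanishes on $\mathcal Z$ for every $m$. By (N1) there is a $\vartheta$ such that the derivative of $u_0(0,\cdot)$ at $\omega_\vartheta$ is nonzero. By \eqref{Wzero} and part (3) of Lemma \ref{props}, this $\vartheta$ is not in $\mathcal Z$. So $\mathcal Z$ is a proper subset of the circle.

\emph{Step 4: propagation along $\Sigma$.} We can now choose $\vartheta_0\in\mathcal Z$ and a small $\epsilon>0$ such that $(\vartheta_0-\epsilon,\vartheta_0)$ does not meet $\mathcal Z$. Take $m=1$ near $\omega_{\vartheta_0}$ and $m=0$ near $-\omega_{\vartheta_0}$, and let $P=P_{m,0}$. By Lemma \ref{props}, $P-P^*\in h\Psi^{-1}$.

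Let $Q=\Op(\jb\zeta^{1/2}\sq)$ with $\sq$ real. From \eqref{Peq},
\[
\big|\im\langle[P,Q]G_2,QG_2\rangle\big|=\big|\im\langle PQG_2,QG_2\rangle\big|+O(h^\infty)\le Ch\|QG_2\|_{H_h^{-1/2}}^2+O(h^\infty),
\]
with $C$ independent of $\sq$. Let $H=\jb\zeta\{\sP_{m,0},\cdot\}$, evaluated for $\mathcal S$ at $h=0$. This is a real vector field, smooth up to fiber infinity. Divide by $h$ and pass to the limit. The term in which $H$ falls on $\jb\zeta^{1/2}$ is a bounded multiple of $\sq^2$, so
\begin{equation}\label{prop}
\Big|\int\sq\,H\sq\,d\nu\Big|\le C\int\sq^2\,d\nu ,
\end{equation}
with $C$ still independent of $\sq$.

We have $\partial_\eta\vartheta=\omega_\vartheta/|\eta|$. By \eqref{Wzero} and part (2) of Lemma \ref{props}, at points of $\mathcal Z$ near $\vartheta_0$,
\[
H\vartheta=-\pi_+\pi_-\,\omega_\vartheta\cdot\partial_yW(0,\omega_\vartheta).
\]
By (N2), this has a fixed sign and is bounded away from zero there.

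Let $\vartheta_1=\vartheta_0+\epsilon_1$ with $0<\epsilon_1<\epsilon$. Take the function equal to $\exp(-1/(\vartheta_1-\vartheta))$ for $\vartheta<\vartheta_1$ and to $0$ for $\vartheta\ge\vartheta_1$. Let $\sq$ be its product with a cutoff which equals $1$ near the arc $[\vartheta_0,\vartheta_1]$ of $\{0\}\times\Sigma$, and whose support meets this circle only in $(\vartheta_0-\epsilon,\vartheta_0+\epsilon)$. On $\mathcal Z$, the function $\sq H\sq=-(H\vartheta)(\vartheta_1-\vartheta)^{-2}\sq^2$ has a fixed sign and modulus at least $c\epsilon_1^{-2}\sq^2$. For small $\epsilon_1$, inequality \eqref{prop} therefore forces $\int\sq^2d\nu=0$. But $\sq>0$ at $\vartheta_0\in\supp\nu$. This contradiction proves the theorem.
\end{proof}

\section{The Local Recovery Problem}\label{locsec}

At interior points the estimate applies directly.

\begin{prop}\label{interior}
Let $p\in K\cap M^\circ$ be exposed with circle $S$. If $f-au$ has no zeros on $S$, then $u(p,\cdot)$ is constant on $S$.
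\end{prop}

\begin{proof}
Otherwise, apply Theorem \ref{main} to the solution $\psi F$ of Lemma \ref{intsys}. On $\supp(\psi F)\cap\{|z|\ge r_*\}$ we have $x\le-c$ for some $c>0$. So the right side of \eqref{carleman} is $O(e^{-c/h^2})$. Letting $h\to0$ shows that $\psi F=0$ on $\{x>-c\}$, which contradicts $p\in K$.
\end{proof}

At the boundary we sum the estimate over all scales. In the next two statements we assume that $f(q)\neq0$ and that the data agree on the geodesics in a neighborhood of $q$. We write $r=\sqrt\rho$.

\begin{prop}\label{boundary}
Suppose that either
\begin{enumerate}
\item $q$ is not umbilic, in which case we put $\epsilon=0$; or
\item for some $\epsilon>0$ we have $\epsilon|y_1|\le r/2$ on $K$ near $q$.
\end{enumerate}
Then $q\notin K$.
\end{prop}

\begin{proof}
Put $\varrho=r+\epsilon y_1$, so that $r/2\le\varrho\le2r$ on $K$ near $q$. For $k\ge2$ and $\tau\ge0$ let
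\[
\Phi=-k\log\varrho-\tau(\varrho+|y|^2).
\]
Let $\cU_j=\{0<r<d_j,\ |y|<d_j\}$, where $d_1\ll d_2\ll d_3$ are small and independent of $k$ and $\tau$. On $\cU_3$ define the measure, carried by $K$,
\[
d\mathsf n=e^{2\Phi}(F_1^2+\rho F_2^2)\,d\rho\,dy .
\]
It is finite by Lemma \ref{flat}. Below, $c$ and $C$ denote positive constants independent of $k$, $\tau$ and the centers $z_0$.

\emph{Step 1: the weight at one scale.} A \emph{center} is a point $z_0\in\cU_2$ with coordinates $r=r_0$, $y=y_0$, at which $\epsilon|y_1|\le3r_0/4$. The value $\varrho_0$ of $\varrho$ at a center lies in $[r_0/4,2r_0]$. Use the coordinates \eqref{rescale} with
\[
\Lambda=\frac{r_0}2\Big(\frac k{\varrho_0}+\tau\Big),\qquad b=b_0-\frac{2\tau r_0}\Lambda\,y_0,\qquad b_0=(-2\epsilon,0).
\]
Then $\Lambda\ge k/4$, $\tau r_0\le2\Lambda$ and $|b-b_0|\le4|y_0|$.

Let $L(t)=t-1-\log t\ge0$. We have $\varrho-\varrho_0=r_0(\sqrt R-1+\epsilon Y_1)$ and $2(1-\sqrt R)=1-R+(\sqrt R-1)^2$. These give the identity
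\begin{equation}\label{gap}
\Phi-\Phi(z_0)=\Lambda x+D,\qquad D=\Lambda(\sqrt R-1)^2+(\beta\Lambda-\tau r_0^2)|Y|^2+kL(\varrho/\varrho_0).
\end{equation}
For small $d_2$ we have $\tau r_0^2\le\beta\Lambda/2$.

\emph{Step 2: the estimate at one scale.} By Lemma \ref{model}, $\mathcal S(0,0,b_0)$ is nondegenerate. So if $d_2$ is small and $k$ is large, Theorem \ref{main} applies to the cutoff of $F^\sharp$, for every center, with $h=\Lambda^{-1/2}$. The cutoff is supported in a fixed set $\{|R|,|Y|\le C\}$. The part of this set with $R>0$ is a subset $O(z_0)$ of $\cU_3$. Let
\[
J(z_0)=\{|\sqrt R-1|+|Y|\le\Lambda^{-1/2}\}.
\]
On $J(z_0)$ we have $D\le C$, and $|F^\sharp|^2$ is comparable to $F_1^2+\rho F_2^2$.

On $K\cap O(z_0)\cap\{|Z|\ge r_*\}$ we have $(\sqrt R-1)^2+|Y|^2\ge c$ and $\varrho/\varrho_0\le8\sqrt R$. Since $e^{-2kL(t)}\le e^{-4L(t)}\le e^4t^4$, it follows that $e^{-2D}\le Ce^{-c\Lambda}R^2$ there. Also $|F^\sharp|^2\le CR^{-1}(F_1^2+\rho F_2^2)$ on $O(z_0)$. The Jacobian of \eqref{rescale} is constant. Multiplying the square of \eqref{carleman} by $e^{2\Phi(z_0)}$ and using \eqref{gap}, we obtain
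\begin{equation}\label{onescale}
\mathsf n(J(z_0))\le Ce^{-c\Lambda}\int_{O(z_0)}(r/r_0)^2\,d\mathsf n .
\end{equation}

\emph{Step 3: summation.} Integrate \eqref{onescale} over all centers, against $\Lambda^{3/2}r_0^{-3}\,dr_0\,dy_0$, and interchange the integrals.

Let $z\in K\cap\cU_1$. Every $z_0$ with $|r_0-r|+|y_0-y|\le cr(k+\tau r)^{-1/2}$ is a center, has $\Lambda$ comparable to $k+\tau r$, and satisfies $z\in J(z_0)$. So the left side is at least $c\,\mathsf n(\cU_1)$.

On the right side, $\Lambda^{3/2}e^{-c\Lambda}\le Ce^{-c'k}$ for some $c'>0$. If $z\in O(z_0)$, then $|y_0-y|\le Cr_0$ and $r_0\ge r/C$. Since $\int_{r/C}^\infty(r/r_0)^2\,dr_0/r_0\le C$, we conclude that
\[
\mathsf n(\cU_1)\le Ce^{-c'k}\,\mathsf n(\cU_3).
\]
Fix $k$ so large that $Ce^{-c'k}\le1/2$. Then $\mathsf n(\cU_1)\le\mathsf n(\cU_3\setminus\cU_1)$ for every $\tau$. On $K\cap(\cU_3\setminus\cU_1)$ we have $\varrho+|y|^2\ge d$ for some $d>0$, so the right side is $O(e^{-2\tau d})$. Letting $\tau\to\infty$ shows that $F=0$ on $\cU_1\cap\{\varrho+|y|^2<d\}$. Hence $q\notin K$.
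\end{proof}

Hypothesis (2) can be verified by means of the interior result.

\begin{lemma}\label{curve}
If $K\cap\partial M$ is contained, near $q$, in a smooth embedded curve through $q$, then $q\notin K$.
\end{lemma}

\begin{proof}
Choose the coordinates $y$ so that the curve lies in $\{y_1=0\}$. Let $\mathcal C_d=\{|y_1|,|y_2|,\rho\le d\}$ with $d$ small. Let $\psi(y_2)\ge0$ be smooth, zero for $|y_2|\le d/2$, and greater than $4d^2$ for $|y_2|\ge d$. Put
\[
\phi=4\epsilon^2\big(y_1^2-\psi(y_2)\big)-\rho .
\]
The function $\rho$ has a positive lower bound on $K\cap\mathcal C_{2d}\cap\{|y_1|\ge d\}$. So for small $\epsilon>0$ we have $\phi<0$ on $K\cap(\mathcal C_{2d}\setminus\mathcal C_d)$. We claim that $\phi\le0$ on all of $K\cap\mathcal C_{2d}$, if first $d$ and then $\epsilon$ is chosen small. This implies $\epsilon|y_1|\le r/2$ on $K$ near $q$, and Proposition \ref{boundary} then finishes the proof.

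Suppose instead that $\phi$ has a positive maximum on $K\cap\mathcal C_{2d}$, attained at $p\in\mathcal C_d$. Since $\phi\le0$ on $K\cap\partial M\cap\mathcal C_{2d}$, we have $0<\rho<4\epsilon^2y_1^2$ at $p$. Let $S$ be the unit circle of $\ker d\phi(p)$. On $S$ we have $\lambda=d\rho(v)=O(\epsilon^2)$. By Lemma \ref{chords}, the geodesics with initial velocity in $S$ have length $O(\epsilon)$, so they stay in $\mathcal C_{2d}$. Along them the second derivative of $\phi$ is $\kappa+O(\epsilon^2)>0$, so they meet $K$ only at time $0$. Thus $p$ is exposed. Also $u=O(\epsilon)$ on $S$, so $f-au$ has no zeros on $S$.

Take $v\in S$ with $dy_2(v)=0$. Then $|\lambda|$ is comparable to $\epsilon^2|y_1|$, and so $\rho+\lambda^2\le Cd\,|\lambda|$ with $C$ independent of $d$ and $\epsilon$. For small $d$, Lemma \ref{chords} gives $u(p,v)\neq u(p,-v)$. This contradicts Proposition \ref{interior}.
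\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal O\subset\partial M$ be an open neighborhood of $q$, so small that the hypotheses hold at each of its points. By part (1) of Proposition \ref{boundary}, every point of $K\cap\mathcal O$ is umbilic. So $K\cap\mathcal O$ is covered by countably many compact arcs of smooth embedded curves. If this locally compact set were nonempty, Baire's theorem would give a point $q'\in K\cap\mathcal O$ near which it lies in a single arc. Lemma \ref{curve} then gives $q'\notin K$, a contradiction. Hence $q\notin K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
If $\Omega$ is not a ball, then $\partial\Omega$ is not totally umbilic. Its umbilic points then form a proper analytic subset of a connected analytic surface. Such a set is a locally finite union of points and analytic curves \cite{BM}, so Theorem \ref{local} applies at every boundary point.

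For the unit ball we adapt the radial examples of \cite{Ste}. Let $\tilde a$ be smooth and radial, positive in $\Omega$, and flat at $\partial\Omega$. The function $I_{\tilde a}1-I_01$ depends only on the distance $s$ from the line to the origin. It is smooth and even in $s\in(-1,1)$, and flat at $s=\pm1$. So it equals $D_0(s^2)$, where $D_0$ is smooth and vanishes on $[1,\infty)$. Put
\[
f_1(z)=-\frac1\pi\int_\R D_0'(|z|^2+t^2)\,dt .
\]
This function is smooth and vanishes for $|z|\ge1$. Its integral over a line at distance $s$ from the origin is
\[
-\frac1\pi\int_{\R^2}D_0'(s^2+|t|^2)\,dt=D_0(s^2).
\]
Thus $(\tilde a,1)$ and $(0,1+f_1)$ have the same data. Both sources equal $1$ on $\partial\Omega$, and the attenuations differ at every point of $\Omega$.
\end{proof}

\section{The Global Recovery Problem}\label{globsec}

\begin{proof}[Proof of Theorem \ref{global}]
Since $u=0$ on incoming vectors, the hypothesis on $f-au$ implies that $f$ has no zeros on $\partial M$. So $K\subset M^\circ$ by Theorem \ref{local}. Let $p$ maximize $\phi$ on $K$. If $d\phi(p)=0$, then $p$ is a strict local minimum of $\phi$, and hence an isolated point of $K$. This is impossible for the support of a continuous function. So $d\phi(p)\ne0$. Along a geodesic tangent to $\ker d\phi(p)$ at time $0$, we have $\phi>\phi(p)$ at all other times. Thus $p$ is exposed, and Proposition \ref{interior} applies.
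\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
Suppose that pairs $(a_j,f_j)$ converge uniformly to $(a_0,f_0)$, and that each has the same data as some different pair. Let $K_j$ be the support of the difference. After passing to a subsequence, $K_j$ converges in the Hausdorff sense to a compact set $K_\infty\subset\overline\Omega$. Let $\ell(z,v)$ be the distance from $z$ to $\partial\Omega$ in the direction $-v$. Uniformly in $(z,v)$,
\begin{equation}\label{uj}
u_j=f_0\int_0^\ell e^{-a_0t}\,dt+o(1)\,\ell .
\end{equation}
So $f_j-a_ju_j\to f_0e^{-a_0\ell}$ uniformly, and Theorem \ref{global} applies for large $j$.

Fix $e\in\Sph^2$. Apply that theorem with $\phi=e\cdot z+\delta|z|^2$ and let $\delta\to0$. We obtain a maximum point $p_j\in\Omega$ of $e\cdot z$ on $K_j$ such that $u_j(p_j,\cdot)$ is constant on the unit circle of $e^\perp$. By \eqref{uj}, the ratio of the largest to the smallest value of $\ell(p_j,\cdot)$ on this circle tends to $1$.

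Let $p(e)$ be a limit point of the $p_j$. It lies in $K_\infty$ and in the supporting plane
\[
\Pi_e=\{l_e=0\},\qquad l_e(z)=e\cdot z-\max_{z'\in K_\infty}e\cdot z' .
\]
If $p(e)\in\partial\Omega$, then the sections $\Omega\cap(p_j+e^\perp)$ shrink to $p(e)$ along a subsequence. So $\Pi_e$ is tangent to $\partial\Omega$ there, and the rescaled sections tend to the Dupin indicatrix. The indicatrix must then be a circle, so $p(e)$ is umbilic. The umbilic set is closed and nowhere dense, and the Gauss map is a diffeomorphism. Hence there is a nonempty open set $\mathcal V\subset\Sph^2$ of directions $e$ for which $p(e)\in\Omega$. For these $e$, the curve $C_e=\Pi_e\cap\partial\Omega$ is a circle with center $p(e)$. In particular, $p(e)$ is continuous on $\mathcal V$.

Shrink $\mathcal V$ to a small disc. For distinct $e,e'\in\mathcal V$, the function $l_e-l_{e'}$ is nonnegative at $p(e)$ and nonpositive at $p(e')$, so it vanishes at a point of the segment joining them. From that point, a displacement of size $O(|p(e)-p(e')|)$ along $e+e'$ leads to $\Pi_e\cap\Pi_{e'}$. So this line meets $\Omega$, and the circles $C_e$ and $C_{e'}$ meet in two points.

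Fix distinct $e_1,e_2\in\mathcal V$. Then $C_{e_1}$ and $C_{e_2}$ lie on a common sphere. Let $\mathcal V'\subset\mathcal V$ be a disc disjoint from the plane spanned by $e_1$ and $e_2$. For $e\in\mathcal V'$, the circle $C_e$ meets $C_{e_1}\cup C_{e_2}$ in at least three points, so it lies on the same sphere. Finally take distinct $e',e''\in\mathcal V'$. The open subset of $\partial\Omega$ where $l_{e'}>0>l_{e''}$ is nonempty. By the intermediate value theorem, each of its points lies on some $C_e$ with $e\in\mathcal V'$. Thus $\partial\Omega$ contains an open piece of a sphere. This is impossible, since its umbilic set is nowhere dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{Burq} N. Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002), 221--241.

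\bibitem{CMOR} M. Courdurier, F. Monard, A. Osses and F. Romero, \emph{Simultaneous source and attenuation reconstruction in SPECT using ballistic and single scattering data}, arXiv:1503.07201.

\bibitem{Ger} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{HHHJR} T. Heikkil\"a, T. Helin, S. Holman, S. R. Jathar and J. Railo, \emph{Singular stability estimates for passive gamma emission tomography of spent nuclear fuel}, arXiv:2610.26276.

\bibitem{Her} A. Hertle, \emph{The identification problem for the constantly attenuated Radon transform}, Math. Z. \textbf{197} (1988), 13--19.

\bibitem{HR} S. Holman and P. Richardson, \emph{Simultaneous recovery of attenuation and source density in SPECT}, arXiv:2206.10208.

\bibitem{Maz} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. \textbf{113} (1991), 25--45.

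\bibitem{Nat} F. Natterer, \emph{The identification problem in emission computed tomography}, in Mathematical Aspects of Computerized Tomography, Springer, 1981.

\bibitem{Nov} R. G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.

\bibitem{PSUZ} G. P. Paternain, M. Salo, G. Uhlmann and H. Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. \textbf{141} (2019), 1707--1750.

\bibitem{Sol} D. C. Solmon, \emph{The identification problem for the exponential Radon transform}, Math. Methods Appl. Sci. \textbf{18} (1995), 687--695.

\bibitem{Ste} P. Stefanov, \emph{The identification problem for the attenuated X-ray transform}, Amer. J. Math. \textbf{136} (2014), 1215--1247.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, with an appendix by H. Zhou, Invent. Math. \textbf{205} (2016), 83--120.

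\bibitem{Vasy} A. Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\bibitem{Zou} Y. Zou, \emph{Microlocal methods for the elastic travel time tomography problem for transversely isotropic media}, arXiv preprint, December 2021.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
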